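\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kc}{\mathcal{C}}
\newcommand{\ki}{\mathcal{I}}
\newcommand{\kt}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Hol}{{\rm Hol}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\rk}{{\rm rk}}

\begin{document}

\title{Generic generation of reductive groups and holonomy on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We show that $2\rho+1$ very general elements of an irreducible generating subvariety of a connected complex reductive group of semisimple rank $\rho$ generate a Zariski dense subgroup. This number is optimal for every $\rho$, and the result settles a question of Balaji and Koll\'ar. The proof rests on Helly's theorem in the Tits building and needs no classification. Combined with a Grauert--M\"ulich argument, it gives a restriction theorem for the holonomy group of a bundle on a surface, with a bound that is linear in the rank of that group. We also construct bundles on the plane for which a linear bound is necessary.
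\end{abstract}

\maketitle

\section{Introduction}
A stable bundle of degree zero remains stable on a general curve of large degree \cite{MR}, where it is described by a unitary representation \cite{NS}. For sufficiently general such curves, the Zariski closure of the image is an invariant of the bundle, its holonomy group \cite{BK1}. To see how large the degree has to be, one can break the curve into many components, each of which contributes a few elements of the holonomy group. This leads to a problem in group theory: how many general members of an irreducible family does it take to generate a reductive group?

\subsection{}
Our main result gives the optimal answer in terms of the rank.

\begin{thm}\label{thm:main}
Let $G$ be a connected complex reductive group of semisimple rank $\rho$, and let $Z\subset G$ be an irreducible subvariety that generates a Zariski dense subgroup.
\begin{enumerate}
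\item[(i)] No proper parabolic subgroup contains $2\rho$ very general elements of $Z$.
\item[(ii)] The subgroup generated by $2\rho+1$ very general elements of $Z$ is Zariski dense.
\end{enumerate}
For every $\rho\geq1$, neither of the two numbers can be lowered.
\end{thm}

Balaji and Koll\'ar \cite[Question 14]{BK2} asked whether $2r$ very general elements always suffice, where $r$ is the rank of $G$. They allow $Z$ to be an irreducible real semialgebraic set, which makes no difference, see Remark \ref{rem:real}. By the theorem, the correct number is $2r+1$. The extra element is needed for ${\rm SO}(2r+1)$, see Example \ref{ex:sharp}, but never for a group that is not almost simple, see Corollary \ref{cor:2r}. We do not determine which other almost simple groups, if any, require it.

\subsection{}
For arbitrary $Z$, the bound obtained in \cite[Lem.\ 12]{BK2} is $\dim G+1$, which is quadratic in the rank. Much more is known when $Z$ is a conjugacy class in a simple group. Here, precise results are due to Gerhardt \cite{Ge} and to Burness--Gerhardt--Guralnick \cite{BGG1,BGG2}, and they also cover positive characteristic. Their proofs go through the maximal subgroups type by type, and they use that the generators can be conjugated independently of each other. This is not possible for a general $Z$, which may well be a curve.

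\subsection{}
The geometric application is the following.

\begin{thm}\label{thm:hol}
Let $H$ be an ample, base point free line bundle on a smooth complex projective surface $X$. Let $E$ be a polystable bundle of degree zero whose restriction to a general curve in $|H|$ is polystable, and let $\rho$ be the semisimple rank of $\Hol(E)^0$. Then, for $m\geq 2\rho+3$ and a very general curve $D\in|mH|$, the bundle $E|_D$ is polystable and
$$\Hol(E|_D)=\Hol(E).$$
\end{thm}

In particular, $m\geq 2\,\rk(E)+1$ is enough, and the bound does not grow if $E$ is replaced by a tensor power. For a bundle of non-zero degree, the theorem can be applied to ${\mathcal E}nd(E)$.

The earlier bound is $m\geq 2\,\rk(E)^2+3$, see \cite[Thm.\ 3]{BK2}. It is stated there for stable reflexive sheaves on normal surfaces and for general curves, whereas we treat bundles on smooth surfaces and very general curves. Balaji and Koll\'ar expected a linear bound, and they asked whether even $m\geq4$ might always be enough, both for stability and for holonomy \cite[Questions 4 \& 16]{BK2}. This is not the case, not even under the hypotheses of Theorem \ref{thm:hol}.

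\begin{thm}\label{thm:ex}
For every $m\geq1$ there is a stable bundle $E$ of rank $m+2$ on $\PP^2$ which is trivial on a general line and satisfies $H^0(D,E|_D)\neq0$ for every curve $D$ of degree $m$.
\end{thm}

So the best bound in Theorem \ref{thm:hol}, viewed as a function of $\rk(E)$, lies between $\rk(E)-1$ and $2\,\rk(E)+1$. Its exact value remains open.

\subsection{}
To prove Theorem \ref{thm:main}, we add generic elements one at a time and keep track of the smallest parabolic subgroups containing them. The aim is to show that, on average, their corank drops by one for every two elements added. If two steps pass without a drop, a unipotent radical has to appear. A non-trivial element of this radical singles out a convex subset of the Tits building without antipodal points, and Helly's theorem limits how long the element can stay in the radical. After $2\rho$ steps no proper parabolic subgroup is left. The group generated so far is then rigid inside each of its overgroups, and one more element suffices.

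The use of Helly's theorem to produce common fixed points is well known, see Farb \cite{Fa}. The last step is an argument in the style of Richardson \cite{Ri}, cf.\ also Liebeck--Testerman \cite{LT}. The reduction of Theorem \ref{thm:hol} to reducible curves follows \cite{BK2}.

\subsection{Outline of content}
Section \ref{sec:par} introduces the corank of a subgroup and proves the two facts on the building that we need, Lemmas \ref{lem:Helly} and \ref{lem:one}. Section \ref{sec:gen} contains the key estimate, Proposition \ref{prop:key}, and the proof of Theorem \ref{thm:main}. In Section \ref{sec:hol} we show that triangles with two fixed sides generate the holonomy group, see Proposition \ref{prop:GM}, and deduce Theorem \ref{thm:hol}. The bundles of Theorem \ref{thm:ex} are constructed in Section \ref{sec:ex}.

\subsection{Conventions}
We work over $\CC$. Subgroups are Zariski closed, and the subgroup generated by a set is the smallest closed subgroup containing it. A subgroup is reductive if its unipotent radical $R_u$ is trivial; it need not be connected. Unipotent groups are automatically connected. The group $G$ counts as a parabolic subgroup of itself. A property holds for $t$ very general elements of $Z$ if it holds outside a countable union of proper closed subsets of $Z^t$. Stability on a surface means slope stability with respect to $H$.

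\section{Subgroups and the Tits building}\label{sec:par}
In this section $G$ is connected and semisimple, with Lie algebra $\fg$. The \emph{corank} of a parabolic subgroup $P$ is the dimension of the centre of $P/R_u(P)$. We use three standard facts about a subgroup $A\subset G$.
\begin{itemize}
\item There is a parabolic subgroup $P\supset A$ with $R_u(A)\subset R_u(P)$, see \cite{BT}.
\item The group $A$ has a Levi factor, and every reductive subgroup of $A$ lies in one \cite{Mo}.
\item If $A$ is reductive, then so is its centralizer $C_G(A)$, see \cite{Ri}.
\end{itemize}

\subsection{}
We begin by attaching a number to each subgroup.

\begin{lem}\label{lem:min}
Let $A\subset G$ be a subgroup with Levi factor $A'$, and let $P$ be minimal among the parabolic subgroups containing $A$. Then $R_u(A)=A\cap R_u(P)$, and the corank of $P$ is the rank of $C_G(A')$.
\end{lem}

\begin{proof}
The image of $A$ in $P/R_u(P)$ lies in no proper parabolic subgroup, so it is reductive by the first fact above. Hence $R_u(A)\subset A\cap R_u(P)$. The other inclusion holds because $A\cap R_u(P)$ is unipotent and normal in $A$.

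Choose a Levi factor $L\supset A'$ of $P$ and let $S$ be its connected centre. Then $A'$ lies in no proper parabolic subgroup of $L$. A torus $S'$ with $S\subset S'\subset C_G(A')$ is contained in $C_G(S)=L$, and $C_L(S')$ is a Levi subgroup of $L$ containing $A'$. Thus $C_L(S')=L$ and $S'=S$. So $S$ is a maximal torus of $C_G(A')$.
\end{proof}

In particular, all minimal parabolic subgroups containing $A$ have the same corank, which we denote by $c(A)$. It is the largest corank of a parabolic subgroup containing $A$. Clearly, $A\subset B$ implies $c(A)\geq c(B)$.

\begin{cor}\label{cor:c}
\begin{enumerate}
\item[(i)] Let $P\supset A$ be parabolic, and let $\bar A$ be the image of $A$ in the adjoint group of $P/R_u(P)$. Then $c(\bar A)=c(A)-{\rm corank}(P)$.
\item[(ii)] If $A$ centralizes a torus $S$ of dimension $c(A)$, then $A$ is reductive and $S$ is a maximal torus of $C_G(A)$.
\item[(iii)] One has $c(A)=0$ if and only if $A$ is reductive and $\fg^A=0$.
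\end{enumerate}
\end{cor}

\begin{proof}
For (i), use that the parabolic subgroups of the quotient correspond to the parabolic subgroups of $G$ contained in $P$. In (ii), a parabolic subgroup $P$ with Levi factor $C_G(S)$ has corank at least $c(A)$, so it is minimal among those containing $A$. Hence $R_u(A)=A\cap R_u(P)=1$, and the lemma gives the rank of $C_G(A)$. Assertion (iii) follows from the lemma, because a reductive group of rank zero is finite.
\end{proof}

\subsection{}
Let $\Delta$ be the Tits building of $G$ with its ${\rm CAT}(1)$ metric, see \cite{Se} and \cite[Ch.\ II.10]{BH}. The stabilizer of a point $y\in\Delta$ is a proper parabolic subgroup $P_y$, and $y$ lies in the interior of a simplex of dimension ${\rm corank}(P_y)-1$. Antipodal points have opposite stabilizers. Two points that are not antipodal are joined by a unique geodesic, which depends continuously on its end points.

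Any two points $y,y'$ lie in a common apartment, where they are represented by real cocharacters $\lambda,\lambda'$ of a maximal torus. If they are not antipodal, the interior points $w$ of the geodesic are represented by $a\lambda+b\lambda'$ with $a,b>0$. Comparing root subgroups, one finds
\begin{equation}\label{eqn:convex}
P_y\cap P_{y'}\subset P_w\quad\text{and}\quad R_u(P_y)\cap R_u(P_{y'})\subset R_u(P_w).
\end{equation}

We need Helly's theorem in the following form, see Ivanov \cite{Iv}. Let $\Omega$ be a metric space in which any two points are joined by a unique geodesic, depending continuously on the end points. Assume that all compact subsets of $\Omega$ have covering dimension at most $d$. Then a finite family of convex subsets has a common point, provided every subfamily with at most $d+1$ members has one. The subsets need not be open or closed.

\begin{lem}\label{lem:Helly}
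Let $A_1,\ldots,A_n$ be subgroups of $G$ which contain a subgroup $A_0$ and which do not lie in a common proper parabolic subgroup. For $1\leq j\leq n$, let $A^j$ be generated by the $A_i$ with $0\leq i\leq n$ and $i\neq j$. If there is an element $1\neq u\in A_0$ with $u\in R_u(A^j)$ for all $j$, then
$$n\leq c(A_0).$$
\end{lem}

\begin{proof}
Consider the sets
$$\Omega=\{y\in\Delta\mid A_0\subset P_y,\ u\in R_u(P_y)\}\quad\text{and}\quad\Omega_i=\{y\in\Omega\mid A_i\subset P_y\}.$$
The unipotent radicals of opposite parabolic subgroups intersect trivially, so $\Omega$ contains no pair of antipodal points. By (\ref{eqn:convex}), the sets $\Omega$ and $\Omega_i$ are convex. Moreover, $\Omega$ is contained in the skeleton of $\Delta$ of dimension $c(A_0)-1$, so its compact subsets have at most this dimension.

For each $j$ there is a parabolic subgroup $P\supset A^j$ with $u\in R_u(P)$. It is proper, as $u\neq1$. Hence $\Omega\neq\emptyset$, and any $n-1$ of the sets $\Omega_i$ have a common point. If $n>c(A_0)$, then all of them have a common point by Helly's theorem. This contradicts the assumption on the $A_i$.
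\end{proof}

\subsection{}
In corank one we need slightly more precise information.

\begin{lem}\label{lem:one}
Let $A_0\subset A$ be subgroups with $c(A_0)=1$, and assume that $A$ lies in three distinct proper parabolic subgroups. Then every proper parabolic subgroup containing $A_0$ contains $A$.
\end{lem}

\begin{proof}
All points of $\Delta$ fixed by $A_0$ are vertices. By (\ref{eqn:convex}), any two of them are therefore antipodal. Pick two of the given parabolic subgroups, say $P$ and $P'$. They are opposite, and $A$ lies in the Levi factor $L=P\cap P'$, whose centre has dimension one. By Corollary \ref{cor:c}(ii), the group $C_G(A_0)$ is reductive of rank one.

The group $U=R_u(P)$ acts simply transitively on the parabolic subgroups opposite to $P$. Hence, for $v\in U$, a subgroup of $L$ lies in $vP'v^{-1}$ if and only if it commutes with $v$. The third parabolic subgroup containing $A$ thus shows that
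$$1\neq C_U(A)\subset C_U(A_0).$$
A unipotent subgroup of a reductive group of rank one has dimension at most one. So the two centralizers coincide, which is the assertion.
\end{proof}

\section{Generic generation}\label{sec:gen}
For the application to holonomy groups, it is convenient to replace elements by tuples. Let $G$ be connected and reductive, and let $Z\subset G^e$ be an irreducible closed subvariety such that the coordinates of its points generate $G$. We prove assertions (i) and (ii) of Theorem \ref{thm:main} in this generality. A point of $Z$ is said to lie in a subgroup if all its coordinates do.

\subsection{}\label{sec:setup}
A connected reductive group has only countably many conjugacy classes of reductive subgroups. Indeed, each of them is the Zariski closure of a compact group, and a compact Lie group has only countably many conjugacy classes of closed subgroups \cite{Pa}. Choose a countable, algebraically closed field $k\subset\CC$ over which $G$ and $Z$ are defined, as well as a representative of each such class for $G$ and for its adjoint group.

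Let $z_1,z_2,\ldots\in Z$ be \emph{independent generic points}, i.e.\ no $(z_1,\ldots,z_t)$ lies in a proper closed subset of $Z^t$ defined over $k$. A very general point of $Z^t$ can be extended to such a sequence.

For a finite set of indices $J$, let $K_J\subset G$ be the subgroup generated by the $z_j$, $j\in J$, and let $k_J\subset\CC$ be the algebraic closure of $k(z_j\mid j\in J)$. Then $K_J$ is defined over $k_J$. For $J=[t]=\{1,\ldots,t\}$ we write $K_t$ and $k_t$. The points $z_i$, $i\notin J$, are still independent and generic over $k_J$. This has two consequences.
\begin{enumerate}
\item[(S)] Any permutation of finitely many $z_i$ with $i\notin J$ is induced by an automorphism of $\CC$ over $k_J$. Such an automorphism preserves closed subgroups, unipotent radicals, parabolic subgroups and dimensions.
\item[(G)] If a subgroup $M\subset G$ is defined over $k_J$ and contains $z_i$ for some $i\notin J$, then $Z\subset M^e$ and hence $M=G$.
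\end{enumerate}

\subsection{}
In this subsection $G$ is semisimple of adjoint type. By (S), the number $c(K_J)$ depends only on the cardinality of $J$. We obtain a sequence
$$\rho=c_0\geq c_1\geq c_2\geq\cdots,\qquad c_t=c(K_t).$$

\begin{lem}\label{lem:nonred}
If $c_t=c_{t+2}>0$, then $K_{t+2}$ is not reductive.
\end{lem}

\begin{proof}
Suppose it is. By Lemma \ref{lem:min}, it then centralizes a torus $S$ of dimension $c_t=c_{t+1}$. According to Corollary \ref{cor:c}(ii), the groups
$$C=C_G(K_t)^0\supset C'=C_G(K_{t+1})^0$$
are reductive, and $S$ is a maximal torus of both.

The centre $F$ of $C'$ is contained in $S$, so it commutes with $z_{t+2}$. Since $F$ is defined over $k_{t+1}$, property (G) shows that $F$ is central in $G$, i.e.\ $F=1$. By Borel--de Siebenthal \cite{BdS}, a connected reductive subgroup of maximal rank is the connected centralizer of its centre. Hence $C'=C_C(F)^0=C$.

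This means that $C$ commutes with $z_{t+1}$. As $C$ is defined over $k_t$, a second application of (G) gives $C=1$, contradicting $\dim S>0$.
\end{proof}

The next result is the core of the proof.

\begin{prop}\label{prop:key}
If $c_t>0$, then there exists $s>t$ with
$$s-t\leq 2(c_t-c_s).$$
\end{prop}

\begin{proof}
If $c_{t+2}<c_t$, take $s=t+2$. So assume $c_{t+2}=c_t$. By Lemma \ref{lem:nonred}, we can pick an element $1\neq u\in R_u(K_{t+2})$ defined over $k_{t+2}$.

\smallskip
(i) We first show that $u\notin R_u(K_s)$ for some $s>t+2$. Otherwise, the normal subgroups $U_s\subset K_s$ generated by the conjugates of $u$ form an increasing sequence of unipotent groups. So $U_s=U_{s+1}$ for some $s$, and $z_{s+1}$ normalizes $U_s$. As $U_s$ is defined over $k_s$, it is normal in $G$ by (G), which is absurd.

From now on, let $s\geq t+3$ be minimal with $u\notin R_u(K_s)$. Then $u\in R_u(K_{s-1})$, and (S) applied to $J=[t+2]$ gives
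\begin{equation}\label{eqn:rad}
u\in R_u(K_{[s]\setminus\{j\}})\quad\text{for }t+3\leq j\leq s.
\end{equation}

\smallskip
(ii) Let $P$ be a minimal parabolic subgroup containing $K_s$, and denote by a bar the image in the adjoint group $\bar G$ of $P/R_u(P)$. The element $u$ is unipotent and, by Lemma \ref{lem:min}, not contained in $R_u(P)$. Hence $\bar u\neq1$.

We apply Lemma \ref{lem:Helly} in $\bar G$ to the group $A_0=\bar K_{t+2}$, the element $\bar u$, and the $s-t-2$ groups $\bar K_{[t+2]\cup\{j\}}$, $t+3\leq j\leq s$. These generate $\bar K_s$, which lies in no proper parabolic subgroup, and the hypothesis on $\bar u$ follows from (\ref{eqn:rad}). Together with Corollary \ref{cor:c}(i), this yields
$$1\leq s-t-2\leq c(\bar K_{t+2})=c_t-c_s.$$
If $c_t-c_s\geq2$, the assertion follows. Otherwise, $s=t+3$ and $c_{t+3}=c_t-1$. If in this case $c_{t+4}<c_{t+3}$, then the assertion holds with $t+4$ in place of $s$.

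\smallskip
(iii) The only case left is
$$c_t=c_{t+1}=c_{t+2}=c_{t+3}+1=c_{t+4}+1,$$
and we show that it does not occur. Now let $P$ be a minimal parabolic subgroup containing $K_{t+4}$, with $\bar G$ as before. Put
$$A_0=\bar K_t\quad\text{and}\quad A_i=\bar K_{[t]\cup\{t+i\}},\ i=1,\ldots,4.$$
By Corollary \ref{cor:c}(i), we have $c(A_0)=1$, any two groups $A_i,A_j$ lie in a proper parabolic subgroup $Q_{ij}\subset\bar G$, and no three of $A_1,\ldots,A_4$ lie in one. Therefore, $Q_{12},Q_{13},Q_{14}$ are distinct, and all of them contain $A_1$. Lemma \ref{lem:one} implies $A_1\subset Q_{23}$. But then $Q_{23}$ contains $A_1$, $A_2$ and $A_3$, a contradiction.
\end{proof}

\begin{cor}\label{cor:irr}
One has $c_{2\rho}=0$.
\end{cor}

\begin{proof}
Starting from $t=0$, apply the proposition repeatedly until an index $s$ with $c_s=0$ is reached. Adding up the inequalities gives $s\leq2c_0=2\rho$.
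\end{proof}

\begin{lem}\label{lem:last}
If $c_t=0$, then $K_{t+1}=G$.
\end{lem}

\begin{proof}
By Corollary \ref{cor:c}(iii), the groups $K_t$ and $M=K_{t+1}$ are reductive and $\fg^{K_t}=0$. Write $M=aM_0a^{-1}$ with $M_0$ defined over $k$. The point $aM_0\in G/M_0$ is fixed by $K_t$. The tangent space of the fixed locus at this point is contained in $(\fg/{\rm Lie}(M))^{K_t}$, which vanishes by complete reducibility.

So $aM_0$ is an isolated point of a closed set defined over the algebraically closed field $k_t$. It is thus itself defined over $k_t$, and so is its stabilizer $M$. Since $M$ contains $z_{t+1}$, we conclude by (G).
\end{proof}

\subsection{}\label{sec:proof}
We can now prove assertions (i) and (ii) of Theorem \ref{thm:main}. Let $G$ be connected and reductive. The images of the $z_i$ in the adjoint group are independent generic points of the closure of the image of $Z$. Hence (i) is Corollary \ref{cor:irr}.

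By Lemma \ref{lem:last}, the group $K=K_{2\rho+1}$ surjects onto the adjoint group. So does $[K,K]\subset[G,G]$, and therefore $[K,K]=[G,G]$. Moreover, all characters of $G$ are defined over $k$, so that by (G) no non-trivial character is trivial on $z_1$. Thus $K$ also surjects onto the torus $G/[G,G]$, and $K=G$.\qed

\smallskip
The last assertion of Theorem \ref{thm:main} is shown by two classical families.

\begin{ex}\label{ex:sharp}
(i) The symplectic transvections $x\mapsto x+\langle x,v\rangle v$ form an irreducible set which generates ${\rm Sp}(2\rho)$. Any $2\rho-1$ of them fix a non-zero vector, and so they lie in a proper parabolic subgroup.

(ii) For a non-isotropic vector $v\in\CC^{2\rho+1}$, let $s_v$ be the reflection in $v^\perp$. The elements $-s_v$ have determinant one. They form a conjugacy class in the simple group ${\rm SO}(2\rho+1)$, so they generate it. Any $2\rho$ of them preserve a line orthogonal to the corresponding vectors, and hence generate a proper subgroup. Up to the sign, this is the example in \cite[Rem.\ 13]{BK2}.
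\end{ex}

\begin{cor}\label{cor:2r}
If $G$ has rank $r$ and is not almost simple, then $2r$ very general elements of $Z$ generate $G$.
\end{cor}

\begin{proof}
If $G$ is not semisimple, then $2\rho+1<2r$. Otherwise, we may assume that $G$ is a product of at least two simple groups of adjoint type. Each has rank at most $r-1$, so $K_{2r-1}$ surjects onto every factor. It is therefore reductive and has no invariants in $\fg$. Hence $c_{2r-1}=0$, and Lemma \ref{lem:last} applies.
\end{proof}

\begin{remark}\label{rem:real}
Let $S\subset G$ be a real semialgebraic set which is irreducible in the real Zariski topology and generates $G$. The complex Zariski topology is coarser, so the complex Zariski closure $Z$ of $S$ is irreducible as well. Since $S^t$ is dense in $Z^t$, a proper closed subset of $Z^t$ cuts out a proper real algebraic subset of $S^t$. Thus, all of the above holds for very general elements of $S$, which is the setting of \cite[Question 14]{BK2}.
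\end{remark}

\section{Holonomy on curves}\label{sec:hol}
Throughout this section, $X$, $H$ and $E$ are as in Theorem \ref{thm:hol}. We first construct a reducible curve that carries the full holonomy group, and then deform it.

\subsection{}
Let us recall what is needed from \cite{BK1}. A \emph{tensor bundle} $T$ is a finite direct sum of bundles $E^{\otimes a}\otimes (E^{\ast})^{\otimes b}$. All tensor bundles are polystable of degree zero, and their direct summands form a Tannakian category. For $x\in X$, the functor $F\mapsto F_x$ identifies it with the category of representations of a reductive group
$$G=\Hol_x(E)\subset\GL(E_x).$$
In particular, $H^0(X,T)=T_x^G$. Also, a saturated subsheaf of degree zero in $T$ is a direct summand, so its fibre at $x$ is $G$-invariant.

By Chevalley's theorem, any subgroup of $\GL(E_x)$ is determined by its invariant subspaces in the spaces $T_x$. A reductive subgroup is even the stabilizer of its invariant vectors \cite[Prop.\ 3.1]{De}.

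Call a curve $C\in|H|$ \emph{good} if it is smooth and $E|_C$ is polystable. Then $E|_C$ has a canonical flat unitary connection \cite{NS}. All holomorphic sections of $T|_C$ are parallel, and the parallel subbundles are exactly the holomorphic subbundles of degree zero.

Let $Y\ni x$ be a union of good curves with only nodes as singularities. It is connected, because $H$ is ample. Parallel transport along the components defines a representation $\pi_1(Y,x)\to\GL(E_x)$, and we denote the Zariski closure of its image by $\Gamma(Y)$. Then
\begin{equation}\label{eqn:inv}
H^0(Y,T|_Y)=T_x^{\Gamma(Y)}.
\end{equation}
Global sections of $T$ restrict to $Y$, so $\Gamma(Y)$ fixes $T_x^G$ for all $T$. Hence $\Gamma(Y)\subset G$.

We fix two good curves $C_0,C_1$ meeting transversally and a point $x\in C_0$. The following observation is \cite[(11.1)]{BK2}.

\begin{lem}\label{lem:pi0}
The group $\Gamma(C_0)$ surjects onto $G/G^0$.
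\end{lem}

\begin{proof}
The algebra of functions on $G/G^0$ corresponds to $f_\ast\ko_{X'}$ for a finite \'etale Galois cover $f\colon X'\to X$. Its $G$-invariants are the constants, so $X'$ is connected. Then the smooth ample curve $f^{-1}(C_0)$ is connected too. By (\ref{eqn:inv}), the only $\Gamma(C_0)$-invariant functions on $G/G^0$ are the constants.
\end{proof}

\subsection{}
Let $U\subset|H|$ be a dense open set of good curves $C$ for which $C_0\cup C_1\cup C$ is nodal, and write
$$\Gamma_C=\Gamma(C_0\cup C_1\cup C).$$
In \cite{BK2}, the holonomy group is generated by triangles with two moving sides. In fact, one moving side is enough.

\begin{prop}\label{prop:GM}
For every Zariski dense subset $\Lambda\subset U$, the groups $\Gamma_C$, $C\in\Lambda$, generate $G$.
\end{prop}

\begin{proof}
Let $W\subset T_x$ be a subspace that is invariant under all these groups. We have to show that it is $G$-invariant. Put $B=C_0\cup C_1$. Parallel transport of $W$ gives a subbundle $F_B\subset T|_B$. For each $C\in\Lambda$, it also gives a subbundle $F_C\subset T|_C$ of degree zero which agrees with $F_B$ at all points of $C\cap B$.

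For any $C\in U$ there is at most one subbundle with these properties, since it has to be parallel. The pairs $(C,F_C)$ therefore form a locally closed subset of a relative Quot scheme, which maps injectively to $U$ with dense image. In characteristic zero, such a map has an inverse over a dense open subset $U'\subset U$. Denoting by $q\colon\kc\to X$ the projection from the universal curve over $U'$, we obtain a morphism over $X$
$$\varphi\colon\kc\to{\rm Grass}(T),\qquad (C,p)\mapsto (F_C)_p.$$

We now argue as in the proof of the Grauert--M\"ulich theorem \cite[Sec.\ 3.1]{HL}. Along a curve $C\in U'$, the derivative of $\varphi$ in the direction of the fibres of $q$ is a map
$$\theta\colon\kt_q|_C\to V_C={\mathcal H}om(F_C,T|_C/F_C).$$
By the relative Euler sequence, $\kt_q|_C$ is a quotient of $M|_C$, where $M$ is the kernel of $H^0(X,H)\otimes\ko_X\to H$, cf.\ the proof of \cite[Thm.\ 2.1]{DH}. The Koszul complex shows that $M\otimes H$ is globally generated. Hence so is $\kt_q|_C\otimes H$.

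For $p\in B$, the map $\varphi$ is constant on $q^{-1}(p)$, with value $(F_B)_p$. So $\theta$ vanishes along the reduced divisor $C\cap B$, and it defines a map
$$\kt_q|_C\otimes H\to V_C\otimes H(-B)\simeq V_C\otimes H^\ast.$$
The bundle $V_C$ is unitary flat, so the target has no global sections. Therefore $\theta=0$.

The fibres of $q$ are open subsets of projective spaces, and we have shown that $\varphi$ is constant on them. It thus descends to a subbundle of $T$ on the open set $q(\kc)$, which extends to a saturated subsheaf $F\subset T$. Since $F|_C=F_C$ for $C\in U'$, the sheaf $F$ has degree zero and is a direct summand of $T$. The two subbundles $F|_{C_0}$ and $F_B|_{C_0}$ agree on a dense open set, hence everywhere. So $W=F_x$ is $G$-invariant.
\end{proof}

\begin{cor}\label{cor:nodal}
For $m\geq2\rho+3$, there is a nodal union $Y\ni x$ of $m$ good curves with $\Gamma(Y)=G$.
\end{cor}

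\begin{proof}
Adding general components can only enlarge $\Gamma(Y)$, so we may assume $m=2\rho+3$. The fundamental group of a nodal curve is finitely generated, and so are its subgroups of finite index. Hence, for every $C\in U$ we can choose a tuple $z(C)\in(G^0)^{e(C)}$ that generates $\Gamma_C\cap G^0$. No regularity of $C\mapsto z(C)$ will be needed.

Call a subset of $U$ \emph{thin} if it lies in a countable union of proper closed subsets. The set $U$ itself is not thin, so for some $e$ the set of curves with $e(C)=e$ is not thin. Among the irreducible closed subvarieties $Z\subset(G^0)^e$ for which
$$\Lambda=\{C\in U\mid e(C)=e,\ z(C)\in Z\}$$
is not thin, choose one of minimal dimension.

We claim that $Z$ generates $G^0$. Let $N\subset G^0$ be generated by the groups $\Gamma_C\cap G^0$, $C\in\Lambda$. Each $\Gamma_C$ contains $\Gamma_0=\Gamma(C_0)$. So $\Gamma_0$ normalizes $N$, and $\Gamma_C=\Gamma_0\cdot(\Gamma_C\cap G^0)$ by Lemma \ref{lem:pi0}. Proposition \ref{prop:GM} then gives $G=\Gamma_0\cdot N$. As $\Gamma_0\cap G^0\subset N$, it follows that $N=G^0$.

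By the minimality of $Z$, the curves $C$ with $z(C)$ in a given countable union of proper closed subsets of $Z$ form a thin set. We can therefore choose $C_2,\ldots,C_{2\rho+2}\in\Lambda$, one after the other, such that $Y=C_0\cup\cdots\cup C_{2\rho+2}$ is nodal and the $2\rho+1$ points $z(C_j)$ are independent generic points of $Z$. By Section \ref{sec:proof}, these points generate $G^0$. Thus $\Gamma(Y)$ contains $G^0$ and $\Gamma_0$, and so equals $G$.
\end{proof}

\subsection{}
We conclude the proof of Theorem \ref{thm:hol} by smoothing the curve $Y=\bigcup C_i\in|mH|$ of Corollary \ref{cor:nodal}.

Let $E'$ be a stable summand of $E$. Then $E'_x$ is an irreducible representation of $G=\Gamma(Y)$. We check that $E'|_Y$ is stable as a pure sheaf of dimension one, cf.\ \cite[Prop.\ 9]{BK2}.

Given a subsheaf $F\subset E'|_Y$, let $F_i\subset E'|_{C_i}$ be the subbundle generated by its image, and let $r_i$ be its rank. Then $F$ is contained in the kernel of the difference map $\bigoplus F_i\to\bigoplus_pE'_p$, where $p$ runs through the nodes. At a node $p\in C_i\cap C_j$, the image $(F_i)_p+(F_j)_p$ of this map has dimension at least $(r_i+r_j)/2$. Each component contains $(m-1)(H.H)$ nodes, and so
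$$\chi(F)\leq\sum\deg(F_i)+\gamma\sum r_i\leq\gamma\sum r_i,\quad\text{where }\gamma=\chi(\ko_{C_0})-\tfrac12(m-1)(H.H).$$
The multiplicity of $F$ is $(H.H)\sum r_i$, and equality holds for $F=E'|_Y$. Conversely, equality forces all $F_i$ to have degree zero and to agree at the nodes, and $F$ to be the subbundle they define. Then $F$ is parallel, and hence zero or all of $E'|_Y$. This proves stability.

Stability is open in flat families \cite[Prop.\ 2.3.1]{HL}, so $E|_D$ is polystable for a general $D\in|mH|$. By (\ref{eqn:inv}) and semicontinuity, a very general $D$ satisfies
$$h^0(D,T|_D)\leq h^0(Y,T|_Y)=\dim T_x^G=h^0(X,T)$$
for all the countably many tensor bundles $T$. A non-zero section of $T$ vanishes nowhere, so the restriction $H^0(X,T)\to H^0(D,T|_D)$ is injective, and hence bijective. For $y\in D$, the reductive groups $\Hol_y(E|_D)$ and $\Hol_y(E)$ thus have the same invariant vectors in all $T_y$. Therefore, they are equal.\qed

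\section{The rank is needed}\label{sec:ex}
In this section we prove Theorem \ref{thm:ex}. An elementary transformation along a line provides sections on all curves of degree $m$, and the Serre construction makes the bundle trivial on general lines.

\subsection{}
Fix a line $\ell\subset\PP^2$ with coordinates $s,t$, and let $V\subset H^0(\ell,\ko(2m))$ be spanned by the $m+1$ monomials $s^{2i}t^{2m-2i}$. Define $N$ by
\begin{equation}\label{eqn:N}
0\to N\to V\otimes\ko_{\PP^2}\to\ko_\ell(2m)\to0.
\end{equation}
It is locally free of rank $m+1$ and degree $-1$. On a line $L\neq\ell$ one has $N|_L\simeq\ko^{\oplus m}\oplus\ko(-1)$. The sequence (\ref{eqn:N}) also gives
$$H^2(N(-1))=H^2(N(-2))=0.$$
The choice of $V$ ensures that
\begin{equation}\label{eqn:syz}
{\rm Ker}\big(V\otimes\ko_\ell\to\ko_\ell(2m)\big)\simeq\ko_\ell(-2)^{\oplus m}.
\end{equation}

Let $\Sigma\subset\PP^2\setminus\ell$ be a set of $m+2$ points which are not collinear, and let $E$ be a general extension
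\begin{equation}\label{eqn:E}
0\to N\to E\to\ki_\Sigma(1)\to0.
\end{equation}
It has rank $m+2$ and degree zero.

\begin{lem}\label{lem:triv}
The sheaf $E$ is locally free and trivial on a general line. For no linear form $0\neq\lambda\in V^\ast$ does the induced map $N\to\ko$ extend to $E$.
\end{lem}

\begin{proof}
As $H^2(N(-1))=0$, the local-to-global spectral sequence yields
$$0\to H^1(N(-1))\to\Ext^1(\ki_\Sigma(1),N)\to\bigoplus_{p\in\Sigma}V\to0.$$
For a general class, the components $v_p\in V$ are non-zero and span $V$. Near $p\in\Sigma$, the extension (\ref{eqn:E}) is the push-out of the Koszul resolution of $\ki_p$ along $v_p$. So $E$ is locally free. If $\lambda\colon N\to\ko$ extends to $E$, then the push-out of (\ref{eqn:E}) along $\lambda$ splits. Hence $\lambda(v_p)=0$ for all $p$, and $\lambda=0$.

Let $L\neq\ell$ be a line disjoint from $\Sigma$. The restriction
$$H^1(N(-1))\to H^1(L,N(-1)|_L)=H^1(L,\ko(-2))$$
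is surjective, because $H^2(N(-2))=0$. Thus, $E|_L$ is the direct sum of $\ko^{\oplus m}$ and the non-split extension of $\ko(1)$ by $\ko(-1)$, which is trivial. Triviality on lines is an open condition.
\end{proof}

\begin{prop}
The bundle $E$ is stable, and $H^0(D,E|_D)\neq0$ for every curve $D$ of degree $m$.
\end{prop}

\begin{proof}
Being trivial on a general line, $E$ is semistable. Suppose that $F\subset E$ is a saturated subsheaf of degree zero with $0<\rk(F)<m+2$, and put $N'=F\cap N$. If $N'=0$, then $F\simeq\ko$ gives a section of $\ki_\Sigma(1)$, which is impossible. So $N'$ is non-zero and saturated in $N$. Its degree is at least $-1$, since $F/N'\subset\ki_\Sigma(1)$.

Let $N''$ be the saturation of $N'$ in $V\otimes\ko$. Then
$$-1\leq\deg(N')\leq\deg(N'')\leq0.$$
If the two degrees were equal, the reflexive sheaves $N'$ and $N''$ would coincide. Then $N''|_\ell$ would embed into the bundle (\ref{eqn:syz}), whose non-zero subsheaves have degree at most $-2$. Hence $\deg(N')=-1$ and $\deg(N'')=0$, and so $N''=V'\otimes\ko$ for a subspace $V'\subset V$.

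Now $F/N'$ has degree one, so it has rank one. Thus $\rk(N')=\rk(F)-1$, and $V'\neq V$. The two inclusions
$$N/N'\subset E/F\quad\text{and}\quad N/N'\subset(V/V')\otimes\ko$$
are inclusions of torsion free sheaves of the same rank and of degree zero. They induce isomorphisms of reflexive hulls. Therefore, the map $N\to(V/V')\otimes\ko$ extends to $E$, contradicting Lemma \ref{lem:triv}. So $E$ is stable.

Finally, let $D$ be a general curve of degree $m$. It meets $\ell$ in $m$ points, and $\dim V=m+1$. So some non-zero element of $V$ vanishes on $D\cap\ell$. By (\ref{eqn:N}), it defines a non-zero section of $N|_D\subset E|_D$. Semicontinuity extends the conclusion to all curves of degree $m$.
\end{proof}

This proves Theorem \ref{thm:ex}. Since $E|_D$ has degree zero, rank at least two and a non-zero section, it is not stable for any smooth curve $D$ of degree $m$. For $m\geq4$, this answers Questions 4 and 16 of \cite{BK2} in the negative.

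\begin{thebibliography}{99}

\bibitem{BK1} V.\ Balaji, J.\ Koll\'ar, \emph{Holonomy groups of stable vector bundles}, Publ.\ Res.\ Inst.\ Math.\ Sci.\ 44 (2008), 183--211.

\bibitem{BK2} V.\ Balaji, J.\ Koll\'ar, \emph{Restrictions of stable bundles}, in: Compact moduli spaces and vector bundles, Contemp.\ Math.\ 564, AMS (2012). The numbering used here is that of arXiv:1102.0263.

\bibitem{BdS} A.\ Borel, J.\ de Siebenthal, \emph{Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos}, Comment.\ Math.\ Helv.\ 23 (1949), 200--221.

\bibitem{BT} A.\ Borel, J.\ Tits, \emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I}, Invent.\ Math.\ 12 (1971), 95--104.

\bibitem{BH} M.\ Bridson, A.\ Haefliger, \emph{Metric spaces of non-positive curvature}, Springer (1999).

\bibitem{BGG1} T.\ Burness, S.\ Gerhardt, R.\ Guralnick, \emph{Topological generation of exceptional algebraic groups}, Adv.\ Math.\ 369 (2020).

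\bibitem{BGG2} T.\ Burness, S.\ Gerhardt, R.\ Guralnick, \emph{Topological generation of simple algebraic groups}, Mem.\ Amer.\ Math.\ Soc.\ (2024).

\bibitem{De} P.\ Deligne, \emph{Hodge cycles on abelian varieties}, in: Lecture Notes in Math.\ 900, Springer (1982), 9--100.

\bibitem{DH} Y.\ Dutta, D.\ Huybrechts, \emph{Maximal variation of curves on K3 surfaces}, Tunis.\ J.\ Math.\ 4 (2022).

\bibitem{Fa} B.\ Farb, \emph{Group actions and Helly's theorem}, Adv.\ Math.\ 222 (2009), 1574--1588.

\bibitem{Ge} S.\ Gerhardt, \emph{Topological generation of special linear groups}, J.\ Algebra 585 (2021).

\bibitem{HL} D.\ Huybrechts, M.\ Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd edition, Cambridge University Press (2010).

\bibitem{Iv} S.\ Ivanov, \emph{On Helly's theorem in geodesic spaces}, Electron.\ Res.\ Announc.\ Math.\ Sci.\ 21 (2014), 109--112.

\bibitem{LT} M.\ Liebeck, D.\ Testerman, \emph{Irreducible subgroups of algebraic groups}, Q.\ J.\ Math.\ 55 (2004), 47--55.

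\bibitem{MR} V.\ Mehta, A.\ Ramanathan, \emph{Restriction of stable sheaves and representations of the fundamental group}, Invent.\ Math.\ 77 (1984), 163--172.

\bibitem{Mo} G.\ Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer.\ J.\ Math.\ 78 (1956), 200--221.

\bibitem{NS} M.\ Narasimhan, C.\ Seshadri, \emph{Stable and unitary vector bundles on a compact Riemann surface}, Ann.\ of Math.\ 82 (1965), 540--567.

\bibitem{Pa} R.\ Palais, \emph{The classification of $G$-spaces}, Mem.\ Amer.\ Math.\ Soc.\ 36 (1960).

\bibitem{Ri} R.\ Richardson, \emph{On orbits of algebraic groups and Lie groups}, Bull.\ Austral.\ Math.\ Soc.\ 25 (1982), 1--28.

\bibitem{Se} J.-P.\ Serre, \emph{Compl\`ete r\'eductibilit\'e}, S\'eminaire Bourbaki, Exp.\ 932, Ast\'erisque 299 (2005), 195--217.

\end{thebibliography}

\end{document}
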